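\documentclass{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A nonlinear traction problem in a periodic domain with small holes.\\ An equivalent inclusion approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} An elastic body filling $\R^n$ is perforated by a periodic array of holes of size $\epsilon$, and the traction on each hole is a nonlinear function of the displacement. Dalla Riva and Musolino proved that this problem has a locally unique family of solutions which continues real analytically through $\epsilon=0$, both far from the holes and near them. We give a short proof of their result, under the same assumptions. We replace each hole by a square integrable stress field and parametrize this field by the traction which it produces. The equation at $\epsilon=0$ and its linearization can then be solved by inspection. No layer potentials, jump relations, singular integral equations or Fredholm theory are needed.

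\vspace{11pt}
\noindent
{\bf MOS:} 35J65; 35B25; 74B05

\section{Introduction}\label{introd}

This note concerns the Lam\'e equations in a periodic domain with small holes, with a nonlinear traction condition. The following data stay fixed throughout: integers $n\geq2$ and $m\geq1$, numbers $\alpha\in\,]0,1[$ and $\omega>1-(2/n)$, a diagonal matrix $q$ with positive diagonal entries $q_{11},\dots,q_{nn}$, a point $p$ of the cell
\[
Q\equiv\textstyle\prod_{j=1}^n\,]0,q_{jj}[\,,
\]
and an element $B$ of the space $M_n$ of real $n\times n$ matrices. The shape of the holes is a bounded connected open set $\Omega\subseteq\R^n$ of class $C^{m,\alpha}$ which contains $0$ and has a connected exterior $E\equiv\R^n\setminus\cl\Omega$. Its outward unit normal is $\nu$. We set
\[
\Omega_\epsilon\equiv p+\epsilon\Omega\,,\qquad
\mathbb{S}_\epsilon\equiv\R^n\setminus\bigcup_{z\in\Z^n}(qz+\cl\Omega_\epsilon)\,,
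\]
and we choose $\epsilon_0>0$ so that $\cl\Omega_\epsilon\subseteq Q$ for $|\epsilon|<\epsilon_0$. The stress tensor and the Lam\'e operator are
\[
T(M)\equiv(\omega-1)(\operatorname{tr}M)I_n+M+M^t\,,\qquad
Lu\equiv\dv T(Du)=\Delta u+\omega\nabla\dv u\,.
\]
Given a continuous function $G$ from $\partial\Omega\times\R^n$ to $\R^n$ and $\epsilon\in\,]0,\epsilon_0[$, we look for $u\in C^{m,\alpha}_{\mathrm{loc}}(\cl\mathbb{S}_\epsilon,\R^n)$ such that
\begin{equation}\label{bvp}
\left\{
\begin{array}{ll}
Lu=0&\text{in }\mathbb{S}_\epsilon\,,\\
u(x+qe_j)=u(x)+Be_j&\forall x\in\cl\mathbb{S}_\epsilon\,,\ \forall j\in\{1,\dots,n\}\,,\\
T(Du(p+\epsilon t))\nu(t)=G(t,u(p+\epsilon t))&\forall t\in\partial\Omega\,.
\end{array}
\right.
\end{equation}
The assumptions on $G$ are those of Dalla Riva and Musolino \cite{DM}. First,
\begin{equation}\label{assF}
F_G[v]\equiv G(\cdot,v(\cdot))\quad\text{defines a real analytic map from }Y\equiv C^{m-1,\alpha}(\partial\Omega,\R^n)\text{ to itself.}
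\end{equation}
In particular $\xi\mapsto G(\cdot,\xi)$ is analytic from $\R^n$ to $Y$, with differential $D_uG(\cdot,\xi)$. Second, there is a vector $\tilde\xi\in\R^n$ such that
\begin{equation}\label{assxi}
\int_{\partial\Omega}G(t,\tilde\xi)\,d\sigma_t=0\qquad\text{and}\qquad
J\equiv\int_{\partial\Omega}D_uG(t,\tilde\xi)\,d\sigma_t\quad\text{is invertible.}
\end{equation}
Conditions \eqref{assF} and \eqref{assxi} are in force from now on. Under these conditions, a family of solutions $u(\epsilon,\cdot)$ is constructed in \cite{DM} for small $\epsilon>0$, and two questions are answered.
\begin{enumerate}
\item[(j)] How does $u(\epsilon,x)$ depend on $\epsilon$ near $0$, if $x$ stays away from $p+q\Z^n$?
\item[(jj)] How does $u(\epsilon,p+\epsilon t)$ depend on $\epsilon$ near $0$, if $t$ stays in a bounded part of $\cl E$?
\end{enumerate}
By \cite[Theorem 6.1]{DM}, both functions continue real analytically to a neighbourhood of $\epsilon=0$. Our purpose is to give a simpler proof of that theorem, including the existence of the family, and of the local uniqueness result \cite[Theorem 7.1]{DM}.

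Small holes are traditionally studied by asymptotic expansions (see, \textit{e.g.}, Maz'ya, Nazarov, and Plamenevskij \cite{MNP}). The idea of obtaining convergent series from the Implicit Function Theorem is due to Lanza de Cristoforis (see \cite{La} for a nonlinear Robin problem). In \cite{DM} it is carried out with periodic elastic layer potentials, which remain the tool of later work on periodic traction problems, such as Dalla Riva, Mishuris, and Musolino \cite{DMM}. That route requires the jump relations and the Schauder theory of these potentials, and the Fredholm theory of a singular integral operator on $\partial\Omega$. Costabel, Dalla Riva, Dauge, and Musolino \cite{CDDM} obtain convergent expansions from variational solutions, without layer potentials, for the Dirichlet Laplacian near a conical point. They note that interior holes and Neumann conditions are not directly covered by their method.

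Here we solve the linear traction problem outside a single hole by the Lax--Milgram Lemma, and we write the solution with traction $g$ as the volume potential of a stress field $\tau_g$ in the hole. This potential is evaluated only outside the hole, and its kernel is homogeneous in every dimension. Replacing the kernel by its periodic version adds a term which is analytic in $\epsilon$ and vanishes at $\epsilon=0$. With $g$ as the unknown, the identity operator takes the place of the singular integral operator of \cite{DM}. This also reduces local uniqueness to a few lines.

Several ingredients are borrowed. The replacement of a cavity by a stress field is Eshelby's equivalent inclusion \cite{Es}, applied to periodic voids by Nemat-Nasser and Taya \cite{NT}. The extension into the hole which preserves rigid displacements is a standard device of homogenization (cf.~Oleinik, Shamaev, and Yosifian \cite[Ch.~I, \S4]{OSY}). Our periodic kernel is the gradient of the periodic fundamental solution of Ammari, Kang, and Lim \cite{AKL} and of \cite{DM}. From \cite{DM} we keep the splitting of the periodic kernel and the use of the Implicit Function Theorem with an additive constant among the unknowns. No result of \cite{DM} is used in the proofs.

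Section \ref{not} fixes the notation and states the classical theorems which we quote. Sections \ref{pot} and \ref{lin} deal with the potentials and the linear problem. In Section \ref{form} we construct the family of solutions. Section \ref{rep} contains the main Theorem \ref{thm:main}, and Section \ref{uniq} the local uniqueness.

\section{Some notation and classical tools}\label{not}

``Analytic'' means ``real analytic'', and $\mathcal{L}(\mathcal X,\mathcal Y)$ is the space of bounded linear operators from $\mathcal X$ to $\mathcal Y$. Function spaces consist of $\R^n$-valued functions unless another target is shown. We write $M:M'\equiv\operatorname{tr}(M^tM')$ and $e(u)\equiv\frac12(Du+(Du)^t)$. The divergence of a matrix field is taken row by row. A rigid displacement is a map $x\mapsto Mx+b$ with $M^t=-M$. Since $(\dv u)^2\leq n|e(u)|^2$, we have
\begin{equation}\label{pos}
T(Du):Du=(\omega-1)(\dv u)^2+2|e(u)|^2\geq c\,|e(u)|^2\,,\qquad c\equiv\min\{2,2+n(\omega-1)\}>0\,.
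\end{equation}
Let $\mathbb{B}_\rho$ be the open ball of centre $0$ and radius $\rho$, and fix $\rho_0$ with $\cl\Omega\subseteq\mathbb{B}_{\rho_0}$. For $\rho\geq\rho_0$ the set $E_\rho\equiv E\cap\mathbb{B}_\rho$ is connected. We put
\[
X_\rho\equiv C^{m,\alpha}(\cl E_\rho)\,,\qquad
Y_0\equiv\Bigl\{g\in Y:\int_{\partial\Omega}g\,d\sigma=0\Bigr\}\,,\qquad A\equiv Bq^{-1}\,.
\]
Besides basic facts on Banach spaces, Sobolev spaces and the Fourier transform, we use the following four theorems.
\begin{enumerate}
\item[(T1)] \emph{Korn's inequalities} (cf.~\cite[Ch.~I, \S2]{OSY}). If $\varphi\in H^1(\R^n)$ has compact support, then $\|D\varphi\|_{L^2}^2\leq2\|e(\varphi)\|_{L^2}^2$. If $O$ is a bounded connected Lipschitz open set and $\Pi$ is the orthogonal projection of $H^1(O)$ onto the rigid displacements, then $\|\varphi-\Pi\varphi\|_{H^1(O)}\leq C\|e(\varphi)\|_{L^2(O)}$ for all $\varphi\in H^1(O)$.

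\item[(T2)] \emph{Interior analyticity} (cf.~H\"ormander \cite[Theorem 8.6.1]{Ho}). A distribution which solves $Lu=0$ in an open set is analytic there. (The scalar theorem suffices, because $Lu=0$ implies $\Delta\dv u=0$ and then $\Delta^2u=0$.)

\item[(T3)] \emph{Schauder regularity at the boundary} (cf.~Agmon, Douglis, and Nirenberg \cite{ADN} and, for weak solutions, Morrey \cite[\S6.4]{Mo}). Let $g\in Y$. Assume that $w\in H^1(E_\rho)$ for all $\rho\geq\rho_0$ and that
\begin{equation}\label{weak}
a(w,\varphi)\equiv\int_ET(Dw):D\varphi\,dx=-\int_{\partial\Omega}g\cdot\varphi\,d\sigma\qquad\forall\varphi\in C^\infty_c(\R^n)\,.
\end{equation}
Then $w\in X_\rho$ for all $\rho\geq\rho_0$, and hence $T(Dw)\nu=g$ on $\partial\Omega$. (The traction condition is complementing, as follows from \eqref{pos} and Korn's inequality.)

\item[(T4)] \emph{The analytic Implicit Function Theorem} (cf.~Deimling \cite[Theorem 15.3]{De}). Let $\mathcal X,\mathcal Y$ be Banach spaces, and let $\Lambda$ be analytic from a neighbourhood of $(0,x_0)\in\R\times\mathcal X$ to $\mathcal Y$. If $\Lambda[0,x_0]=0$ and $\partial_x\Lambda[0,x_0]$ is an isomorphism, then the zeros of $\Lambda$ in some neighbourhood of $(0,x_0)$ form the graph of an analytic map from an interval $]-\epsilon_1,\epsilon_1[$ to $\mathcal X$.
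\end{enumerate}
Statement (T3) is a local regularity theorem on a fixed domain. We use it once, to reach the class $C^{m,\alpha}$ in which the problem is posed. The dependence on $\epsilon$ is handled by the following elementary Lemma.

\begin{lem}\label{lem:an}
Let $O\subseteq\R^n$ be bounded and open, and let $k\in\mathbb{N}$. Let $H(\epsilon,x,s)$ be analytic in a neighbourhood of $\{0\}\times\cl O\times\cl\Omega$, with values in $\mathcal{L}(M_n,\R^n)$. Then the operator $\tau\mapsto\int_\Omega H(\epsilon,\cdot,s)\tau(s)\,ds$ is an analytic function of $\epsilon$ near $0$, with values in $\mathcal{L}(L^2(\Omega,M_n),C^k(\cl O))$.
\end{lem}
\begin{proof}
The function $H$ has a bounded holomorphic extension to a complex neighbourhood of the compact set $\{0\}\times\cl O\times\cl\Omega$. By Cauchy's inequalities, there are $C,\delta>0$ such that $H=\sum_{j\geq0}\epsilon^jH_j(x,s)$ for $|\epsilon|<\delta$, with $|D_x^\beta H_j|\leq C\delta^{-j}$ on $\cl O\times\cl\Omega$ for $|\beta|\leq k$. Thus the operator with kernel $H_j$ has norm at most $C'\delta^{-j}$, and we can integrate term by term.
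\end{proof}

\section{Periodic elastic volume potentials}\label{pot}

We normalize the Fourier transform by $\hat f(\eta)\equiv\int e^{-i\eta\cdot x}f(x)\,dx$. The multiplier which solves the equation $Lw=\dv\tau$ is
\[
\kappa(\eta)M\equiv-i\bigl(|\eta|^2I_n+\omega\,\eta\eta^t\bigr)^{-1}M\eta\qquad\forall\eta\in\R^n\setminus\{0\}\,,\ \forall M\in M_n\,.
\]
The inverse exists because $\omega>0$. The function $\kappa$ is homogeneous of degree $-1$, hence locally integrable in $\R^n$, and $\kappa(-\eta)=\overline{\kappa(\eta)}$. Therefore the formulas
\[
\hat K\equiv\kappa\,,\qquad
K^q(x)\equiv\frac1{|Q|}\sum_{\eta\in2\pi q^{-1}\Z^n\setminus\{0\}}\kappa(\eta)e^{i\eta\cdot x}
\]
define real tempered distributions $K$ and $K^q$ with values in $\mathcal{L}(M_n,\R^n)$. Moreover, $K$ is homogeneous of degree $1-n$ and $K^q$ is periodic, that is, invariant under $q\Z^n$. Functions in $L^2(\Omega,M_n)$ are always extended by $0$.

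\begin{lem}\label{lem:K}
The following statements hold.
\begin{enumerate}
\item[(i)] $K$ and $K^q$ are analytic and annihilated by $L$ in $\R^n\setminus\{0\}$ and in $\R^n\setminus q\Z^n$, respectively. The difference $R\equiv K^q-K$ is analytic in $Q-Q=\prod_{j=1}^n\,]-q_{jj},q_{jj}[$.
\item[(ii)] Let $\tau\in L^2(\Omega,M_n)$. If $w\in H^1_{\mathrm{loc}}(\R^n)$ has a square integrable gradient and $Lw=\dv\tau$ in $\R^n$, then $w-K*\tau$ is constant.
\end{enumerate}
\end{lem}
\begin{proof}
By the definition of $\kappa$ and by Poisson's formula $\sum_{z\in\Z^n}\delta_{qz}=|Q|^{-1}\sum_{\eta\in2\pi q^{-1}\Z^n}e^{i\eta\cdot x}$, we have
\[
L(KM)=\dv(M\delta_0)\,,\qquad L(K^qM)=\sum_{z\in\Z^n}\dv(M\delta_{qz})\qquad\forall M\in M_n\,.
\]
The only point of $q\Z^n$ in $Q-Q$ is $0$, and so (i) follows from (T2). In (ii), the Fourier transform of the equation $L\partial_jw=\partial_j\dv\tau$ shows that the $L^2$ function $\widehat{\partial_jw}$ equals $i\eta_j\kappa\hat\tau$ almost everywhere. Hence $\partial_jw=\partial_j(K*\tau)$ for every $j$.
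\end{proof}

For $\tau\in L^2(\Omega,M_n)$ and $\epsilon\in\,]0,\epsilon_0[$ we introduce the potentials
\[
W\tau(t)\equiv\int_\Omega K(t-s)\tau(s)\,ds\quad\forall t\in E\,,\qquad
W^q_\epsilon\tau(x)\equiv\epsilon^n\int_\Omega K^q(x-p-\epsilon s)\tau(s)\,ds\quad\forall x\in\mathbb{S}_\epsilon\,.
\]
Neither kernel has a singularity for $s\in\cl\Omega$. Thus $W^q_\epsilon\tau$ is a smooth periodic solution of $Lv=0$ in $\mathbb{S}_\epsilon$. Since $K^q=K+R$ and $\epsilon^nK(\epsilon\,\cdot)=\epsilon K$, we have
\begin{equation}\label{split}
W^q_\epsilon\tau(p+\epsilon t)=\epsilon\,W\tau(t)+\epsilon^n\int_\Omega R(\epsilon(t-s))\tau(s)\,ds\qquad\text{if }t\in E\text{ and }p+\epsilon t\in Q\,.
\end{equation}

\section{Some preliminary results on linear traction problems}\label{lin}

We first show that every traction with zero resultant is produced by a stress field in the hole.

\begin{prop}\label{prop:tau}
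There is a bounded linear map $g\mapsto\tau_g$ from $Y_0$ to $L^2(\Omega,M_n)$ such that $g\mapsto W\tau_g$ is bounded from $Y_0$ to $X_\rho$ for every $\rho\geq\rho_0$, and
\[
T(DW\tau_g)\nu=g\quad\text{on }\partial\Omega\qquad\forall g\in Y_0\,.
\]
\end{prop}
\begin{proof}
Let $g\in Y_0$. As $g$ has zero integral, the trace and Poincar\'e inequalities give $|\int_{\partial\Omega}g\cdot\varphi\,d\sigma|\leq C\|g\|_Y\|D\varphi\|_{L^2(\Omega)}$. The Riesz Theorem in $H^1(\Omega)/\R^n$ then provides $\gamma_g\in L^2(\Omega,M_n)$, linear and continuous in $g$, such that
\begin{equation}\label{gamma}
\int_{\partial\Omega}g\cdot\varphi\,d\sigma=\int_\Omega\gamma_g:D\varphi\,dx\qquad\forall\varphi\in H^1(\Omega)\,.
\end{equation}

Next we solve \eqref{weak}. Let $P$ be a bounded linear extension operator from $H^1(E_{\rho_0})$ to $H^1(\mathbb{B}_{\rho_0})$, and let $\Pi$ be as in (T1) with $O=E_{\rho_0}$. For $\varphi\in C^\infty_c(\R^n)$ we set
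\[
\varphi^*\equiv\varphi\quad\text{in }E\,,\qquad\varphi^*\equiv\Pi\varphi+P(\varphi-\Pi\varphi)\quad\text{in }\mathbb{B}_{\rho_0}\,.
\]
The two expressions agree in $E_{\rho_0}$. Hence $\varphi^*$ belongs to $H^1(\R^n)$, has compact support, and has the same trace on $\partial\Omega$ as $\varphi$. Since $e(\Pi\varphi)=0$, the two Korn inequalities and \eqref{pos} give, in this order,
\[
\|D\varphi^*\|^2_{L^2(\R^n)}\leq2\|e(\varphi^*)\|^2_{L^2(\R^n)}\leq C\|e(\varphi)\|^2_{L^2(E)}\leq C'a(\varphi^*,\varphi^*)\,.
\]
Consider the Hilbert space $\{w\in H^1_{\mathrm{loc}}(\R^n):Dw\in L^2\}/\R^n$ with norm $\|Dw\|_{L^2(\R^n)}$, and let $\mathcal{H}$ be the closure in it of the linear space of the functions $\varphi^*$. The form $a$ is bounded and, by the last display, coercive on $\mathcal{H}$. By the Lax--Milgram Lemma there is $w\in\mathcal{H}$, linear and continuous in $g$, such that $a(w,\psi)=-\int_\Omega\gamma_g:D\psi\,dx$ for all $\psi\in\mathcal{H}$. Taking $\psi=\varphi^*$ and using \eqref{gamma}, we see that $w$ satisfies \eqref{weak}.

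Now define
\[
\tau_g\equiv T(Dw)_{|\Omega}-\gamma_g\,.
\]
By \eqref{weak} and \eqref{gamma}, we have $\int_{\R^n}T(Dw):D\varphi\,dx=\int_\Omega\tau_g:D\varphi\,dx$ for all $\varphi\in C^\infty_c(\R^n)$. This means that $Lw=\dv\tau_g$. By Lemma \ref{lem:K} (ii), $W\tau_g$ differs from $w$ in $E$ by a constant. So (T3) shows that $W\tau_g$ belongs to $X_\rho$ and has traction $g$. Finally, $g\mapsto W\tau_g(t)$ is continuous for each $t\in E$. Hence $g\mapsto W\tau_g$ has a closed graph in $Y_0\times X_\rho$, and is bounded.
\end{proof}

We pass to the periodic problem. For $\epsilon\in\,]0,\epsilon_0[$, let $\mathcal{P}_\epsilon$ be the space of periodic $v\in C^{m,\alpha}_{\mathrm{loc}}(\cl\mathbb{S}_\epsilon)$ with $Lv=0$ in $\mathbb{S}_\epsilon$. The \emph{rescaled traction} of $v$ is the function $T(Dv(p+\epsilon\,\cdot))\nu\in Y$. Guided by \eqref{split}, for $g\in Y_0$ and $|\epsilon|<\epsilon_0$ we set
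\begin{align*}
V[\epsilon]g(t)&\equiv W\tau_g(t)+\epsilon^{n-1}\int_\Omega R(\epsilon(t-s))\tau_g(s)\,ds&&\text{if }t\in\cl E\text{ and }p+\epsilon t\in Q\,,\\
N[\epsilon]g&\equiv T\bigl(D(V[\epsilon]g)\bigr)\nu&&\text{on }\partial\Omega\,.
\end{align*}

\begin{prop}\label{prop:V}
The following statements hold.
\begin{enumerate}
\item[(i)] If $\epsilon\in\,]0,\epsilon_0[$ and $g\in Y_0$, then $W^q_\epsilon\tau_g\in\mathcal{P}_\epsilon$. Its rescaled traction is $N[\epsilon]g$, and $W^q_\epsilon\tau_g(p+\epsilon t)=\epsilon V[\epsilon]g(t)$ wherever the right-hand side is defined.
\item[(ii)] Let $\rho\geq\rho_0$. Near $\epsilon=0$, the maps $V$ and $N$ are analytic with values in $\mathcal{L}(Y_0,X_\rho)$ and $\mathcal{L}(Y_0,Y)$, respectively. Moreover, $N[0]g=g$ for all $g\in Y_0$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{split} and Proposition \ref{prop:tau}, $W^q_\epsilon\tau_g$ is of class $C^{m,\alpha}$ up to $\partial\Omega_\epsilon$, and hence, by periodicity, up to every hole. The rest of (i) is \eqref{split} and its derivative in $t$.

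The analyticity of $V$ follows from Proposition \ref{prop:tau} and from Lemma \ref{lem:an} with $H=R(\epsilon(x-s))$, $O=\mathbb{B}_\rho$ and $k=m+1$. Since $\nu\in Y$, the map $v\mapsto T(Dv)\nu$ is bounded from $X_\rho$ to $Y$, and so $N$ is analytic too. As $n\geq2$, we have $V[0]g=W\tau_g$, whence $N[0]g=g$.
\end{proof}

\section{Formulation of the problem in terms of an equation for the traction}\label{form}

For $\epsilon\in\,]0,\epsilon_0[$ and $(g,\xi)\in Y_0\times\R^n$ we consider the function
\begin{equation}\label{ansatz}
u[\epsilon,g,\xi](x)\equiv A(x-p)+\xi+W^q_\epsilon\tau_g(x)\qquad\forall x\in\cl\mathbb{S}_\epsilon\,.
\end{equation}
By Proposition \ref{prop:V} (i), it belongs to $C^{m,\alpha}_{\mathrm{loc}}(\cl\mathbb{S}_\epsilon)$ and satisfies the first two equations of \eqref{bvp}. Its rescaled traction is $N[\epsilon]g+T(A)\nu$, and
\begin{equation}\label{inner}
u[\epsilon,g,\xi](p+\epsilon t)=\xi+\epsilon\bigl(At+V[\epsilon]g(t)\bigr)\qquad\text{if }t\in\cl E\text{ and }p+\epsilon t\in Q\,.
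\end{equation}
Therefore $u[\epsilon,g,\xi]$ solves problem \eqref{bvp} if and only if
\begin{equation}\label{Lambda}
\Lambda[\epsilon,g,\xi]\equiv N[\epsilon]g+T(A)\nu-F_G\bigl[\xi+\epsilon\,(At+V[\epsilon]g)_{|\partial\Omega}\bigr]=0\,,
\end{equation}
where $At$ stands for the function $t\mapsto At$. At $\epsilon=0$ we simply have
\begin{equation}\label{limit}
\Lambda[0,g,\xi]=g+T(A)\nu-G(\cdot,\xi)\,.
\end{equation}

\begin{thm}\label{thm:ift}
The function $\tilde g\equiv G(\cdot,\tilde\xi)-T(A)\nu$ belongs to $Y_0$. There are $\epsilon_1\in\,]0,\epsilon_0]$ and an analytic map $(\Theta,\Xi)$ from $]-\epsilon_1,\epsilon_1[$ to $Y_0\times\R^n$, with $(\Theta[0],\Xi[0])=(\tilde g,\tilde\xi)$, whose graph is the set of zeros of $\Lambda$ in a neighbourhood of $(0,\tilde g,\tilde\xi)$.
\end{thm}
\begin{proof}
We have $\tilde g\in Y_0$ by \eqref{assxi} and because $\int_{\partial\Omega}\nu\,d\sigma=0$. By Proposition \ref{prop:V} (ii) and \eqref{assF}, $\Lambda$ is analytic near $(0,\tilde g,\tilde\xi)$ with values in $Y$. By \eqref{limit}, it vanishes at this point, and its differential with respect to $(g,\xi)$ is
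\[
(g,\xi)\longmapsto f\equiv g-D_uG(\cdot,\tilde\xi)\xi\,.
\]
Integrating over $\partial\Omega$, we find that this map from $Y_0\times\R^n$ to $Y$ has the bounded inverse
\[
\xi=-J^{-1}\int_{\partial\Omega}f\,d\sigma\,,\qquad g=f+D_uG(\cdot,\tilde\xi)\xi\,.
\]
Thus (T4) applies.
\end{proof}

\begin{defn}\label{def:u}
For $\epsilon\in\,]0,\epsilon_1[$ we set $u(\epsilon,\cdot)\equiv u[\epsilon,\Theta[\epsilon],\Xi[\epsilon]]$.
\end{defn}

By \eqref{Lambda}, each function $u(\epsilon,\cdot)$ solves problem \eqref{bvp}.

\section{A representation theorem for the family $\{u(\epsilon,\cdot)\}_{\epsilon\in]0,\epsilon_1[}$}\label{rep}

The answers to questions (j) and (jj) can now be read from formulas \eqref{ansatz} and \eqref{inner}.

\begin{thm}\label{thm:main}
Let the data be as in Section \ref{introd}, and let \eqref{assF} and \eqref{assxi} hold. Then the solutions $u(\epsilon,\cdot)$ of problem \eqref{bvp} given by Definition \ref{def:u} have the following properties.
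\begin{enumerate}
\item[(i)] For every $k\in\mathbb{N}$ and every bounded open set $\tilde\Omega$ whose closure does not meet $p+q\Z^n$, there are $\tilde\epsilon\in\,]0,\epsilon_1]$ and an analytic map $U$ from $]-\tilde\epsilon,\tilde\epsilon[$ to $C^k(\cl\tilde\Omega)$ such that $\cl\tilde\Omega\subseteq\mathbb{S}_\epsilon$ for $|\epsilon|<\tilde\epsilon$ and, for all $x\in\cl\tilde\Omega$,
\[
u(\epsilon,x)=U[\epsilon](x)\quad\forall\epsilon\in\,]0,\tilde\epsilon[\,,\qquad U[0](x)=Bq^{-1}(x-p)+\tilde\xi\,.
\]
\item[(ii)] For every bounded open set $\tilde\Omega_r\subseteq E$, there are $\tilde\epsilon_r\in\,]0,\epsilon_1]$ and an analytic map $U_r$ from $]-\tilde\epsilon_r,\tilde\epsilon_r[$ to $C^{m,\alpha}(\cl\tilde\Omega_r)$ such that $p+\epsilon\cl\tilde\Omega_r\subseteq Q\setminus\Omega_\epsilon$ for $0<|\epsilon|<\tilde\epsilon_r$ and, for all $t\in\cl\tilde\Omega_r$,
\[
u(\epsilon,p+\epsilon t)=U_r[\epsilon](t)\quad\forall\epsilon\in\,]0,\tilde\epsilon_r[\,,\qquad U_r[0](t)=\tilde\xi\,.
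\]
\end{enumerate}
\end{thm}
\begin{proof}
The inclusions hold for small $|\epsilon|$, because $\cl\tilde\Omega$ has positive distance from $p+q\Z^n$, and $\cl\tilde\Omega_r$ is bounded and does not meet $\Omega$. We define
\begin{align*}
U[\epsilon](x)&\equiv A(x-p)+\Xi[\epsilon]+\epsilon^n\int_\Omega K^q(x-p-\epsilon s)\tau_{\Theta[\epsilon]}(s)\,ds\,,\\
U_r[\epsilon](t)&\equiv\Xi[\epsilon]+\epsilon\bigl(At+(V[\epsilon]\Theta[\epsilon])(t)\bigr)\,.
\end{align*}
The maps $\Xi$, $\Theta$ and $\epsilon\mapsto\tau_{\Theta[\epsilon]}$ are analytic. Hence $U$ is analytic near $0$ by Lemma \ref{lem:an} with $H=K^q(x-p-\epsilon s)$ and $O=\tilde\Omega$. Likewise, $U_r$ is analytic near $0$ by Proposition \ref{prop:V} (ii), with $\rho$ so large that $\tilde\Omega_r\subseteq E_\rho$. The equalities for $\epsilon>0$ are \eqref{ansatz} and \eqref{inner}, and those for $\epsilon=0$ follow from $\Xi[0]=\tilde\xi$.
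\end{proof}

\section{Local uniqueness of the family of solutions}\label{uniq}

It remains to check that formula \eqref{ansatz} misses no solution. This was not needed for Theorem \ref{thm:main}.

\begin{lem}\label{lem:all}
For small $\epsilon>0$, $N[\epsilon]$ is an automorphism of $Y_0$. Moreover, the rescaled traction $h$ of any $v\in\mathcal{P}_\epsilon$ belongs to $Y_0$, and $v-W^q_\epsilon\tau_g$ is constant for $g\equiv N[\epsilon]^{-1}h$.
\end{lem}
\begin{proof}
Let $v,\varphi\in\mathcal{P}_\epsilon$. In the Divergence Theorem the contributions of opposite faces of $Q$ cancel, and so
\[
\int_{Q\setminus\cl\Omega_\epsilon}T(Dv):D\varphi\,dx=-\epsilon^{n-1}\int_{\partial\Omega}h(t)\cdot\varphi(p+\epsilon t)\,d\sigma_t\,.
\]
Constant functions $\varphi$ give $h\in Y_0$. In particular, $N[\epsilon]$ maps $Y_0$ to itself. It tends to the identity in norm as $\epsilon\to0$, and is therefore invertible for small $\epsilon>0$. Then $v_0\equiv v-W^q_\epsilon\tau_g\in\mathcal{P}_\epsilon$ has zero traction. The displayed identity with both functions equal to $v_0$, together with \eqref{pos}, gives $e(v_0)=0$. As $\mathbb{S}_\epsilon$ is connected, $v_0$ is a rigid displacement. Being periodic, it is constant.
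\end{proof}

\begin{thm}\label{thm:uniq}
Let the assumptions of Theorem \ref{thm:main} hold. Let $\varepsilon_j\in\,]0,\epsilon_0[$ tend to $0$, and let $u_j\in C^{m,\alpha}_{\mathrm{loc}}(\cl\mathbb{S}_{\varepsilon_j})$ solve problem \eqref{bvp} with $\epsilon=\varepsilon_j$. If the functions $\phi_j\equiv u_j(p+\varepsilon_j\,\cdot)_{|\partial\Omega}$ converge to $\tilde\xi$ in $Y$, then $u_j=u(\varepsilon_j,\cdot)$ for all large $j$.
\end{thm}
\begin{proof}
The function $u_j(x)-A(x-p)$ belongs to $\mathcal{P}_{\varepsilon_j}$. Its rescaled traction $h_j=F_G[\phi_j]-T(A)\nu$ converges to $\tilde g$ in $Y$. By Lemma \ref{lem:all}, for large $j$ we have $u_j=u[\varepsilon_j,g_j,\xi_j]$ with some $\xi_j\in\R^n$ and with $g_j=N[\varepsilon_j]^{-1}h_j\to\tilde g$. By \eqref{inner}, $\|\phi_j-\xi_j\|_Y\leq C\varepsilon_j$, and so $\xi_j\to\tilde\xi$. Thus the triples $(\varepsilon_j,g_j,\xi_j)$ are zeros of $\Lambda$ which converge to $(0,\tilde g,\tilde\xi)$. By Theorem \ref{thm:ift}, they eventually lie on the graph of $(\Theta,\Xi)$.
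\end{proof}

The solutions of \cite[Definition 5.6]{DM} have, by their defining formula, rescaled boundary values which tend to $\tilde\xi$ in $Y$. By Theorem \ref{thm:uniq} they coincide with those of Definition \ref{def:u} for all small $\epsilon>0$. Hence Theorems \ref{thm:main} and \ref{thm:uniq} concern the same family as Theorems 6.1 and 7.1 of \cite{DM}.

\begin{thebibliography}{99}

\bibitem{ADN} S.~Agmon, A.~Douglis, and L.~Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. II. \emph{Comm. Pure Appl. Math.} {\bf 17} (1964), 35--92.

\bibitem{AKL} H.~Ammari, H.~Kang, and M.~Lim, Effective parameters of elastic composites. \emph{Indiana Univ. Math. J.} {\bf 55} (2006), 903--922.

\bibitem{CDDM} M.~Costabel, M.~Dalla Riva, M.~Dauge, and P.~Musolino, Dirichlet problem on perturbed conical domains via converging generalized power series. arXiv:2408.02387 (2024).

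\bibitem{DMM} M.~Dalla Riva, G.~Mishuris, and P.~Musolino, A degenerating Robin-type traction problem in a periodic domain. arXiv:2209.02563 (2022).

\bibitem{DM} M.~Dalla Riva and P.~Musolino, A singularly perturbed nonlinear traction problem in a periodically perforated domain. A functional analytic approach. arXiv:1306.6177 (2013).

\bibitem{De} K.~Deimling, \emph{Nonlinear Functional Analysis}. Springer, Berlin, 1985.

\bibitem{Es} J.~D.~Eshelby, The determination of the elastic field of an ellipsoidal inclusion, and related problems. \emph{Proc. Roy. Soc. London Ser. A} {\bf 241} (1957), 376--396.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}. Springer, Berlin, 1983.

\bibitem{La} M.~Lanza de Cristoforis, Asymptotic behavior of the solutions of a nonlinear Robin problem for the Laplace operator in a domain with a small hole: a functional analytic approach. \emph{Complex Var. Elliptic Equ.} {\bf 52} (2007), 945--977.

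\bibitem{MNP} V.~Maz'ya, S.~Nazarov, and B.~Plamenevskij, \emph{Asymptotic Theory of Elliptic Boundary Value Problems in Singularly Perturbed Domains}, Vols.~I, II. Birkh\"auser, Basel, 2000.

\bibitem{Mo} C.~B.~Morrey, Jr., \emph{Multiple Integrals in the Calculus of Variations}. Springer, New York, 1966.

\bibitem{NT} S.~Nemat-Nasser and M.~Taya, On effective moduli of an elastic body containing periodically distributed voids. \emph{Quart. Appl. Math.} {\bf 39} (1981), 43--59.

\bibitem{OSY} O.~A.~Oleinik, A.~S.~Shamaev, and G.~A.~Yosifian, \emph{Mathematical Problems in Elasticity and Homogenization}. North-Holland, Amsterdam, 1992.

\end{thebibliography}

\end{document}
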